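\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lead}{\mathit{lead}}
\newcommand{\dem}{\mathit{demand}}

\title{A Control Trichotomy for All Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A scoring rule prescribes one scoring vector for each number of candidates. The known dichotomy theorems for unweighted control by adding voters (CCAV) and by deleting voters (CCDV) require the rule to be pure, meaning that each vector arises from the previous one by inserting a coefficient. We remove this requirement. For every polynomial-time uniform scoring rule, consider the set of lengths at which its vector is not on a short explicit list. CCAV is in P if this set is finite, and is NP-complete if it is polynomially dense. In every other case CCAV is NP-intermediate, provided that SAT needs time $2^{n^\varepsilon}$ for some $\varepsilon>0$ and all large $n$. Intermediate rules exist as soon as $\mathrm{P}\neq\mathrm{NP}$. Under the same assumption on SAT, we also determine exactly which rules have an NP-complete CCDV problem. The duality that links CCAV and CCDV for pure rules turns out to fail in general, and a single family of vectors is responsible.
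\end{abstract}

\section{Introduction}

In the control problems of \citet{BTT}, an election's chair tries to make a preferred candidate win by changing who takes part. We study \emph{constructive control by adding voters} (CCAV) and \emph{by deleting voters} (CCDV) for scoring rules. Such a rule specifies, for each number $m$ of candidates, a vector $\alpha_1\ge\dots\ge\alpha_m$, and each voter gives $\alpha_i$ points to her $i$th choice.

The classifications known for these problems concern \emph{pure} rules, in which the vector of length $m+1$ is the vector of length $m$ with one more entry. Purity was introduced for the possible winner problem \citep{BD,BR}. \citet{HHS} proved that for each polynomial-time uniform pure rule, CCAV is either in P or NP-complete, and they listed the polynomial-time rules. \citet{HS} did the same for CCDV and bribery, and obtained the mirror image of that list. For weighted voters, control is classified already at each fixed number of candidates \citep{FHH}.

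Purity excludes some simple rules. Examples are $(m-1,m-2,0,\dots,0)$, which is Borda truncated after two places, and $(m,1,\dots,1,0)$. The full class of polynomial-time uniform scoring rules, which goes back to \citet{HH}, asks only that the vector be computable in time polynomial in $m$. \citet{BD} discuss this class informally for the possible winner problem, and observe that hardness extends to rules with few easy lengths. We know of no classification of unweighted control for it.

We give such a classification. Call a single vector \emph{easy} if it is, up to shifting and scaling, one of the following:
\begin{enumerate}
\item $3$-approval,
\item $1$-veto or $2$-veto,
\item $(a,b,0,\dots,0)$ with $a\ge b\ge0$,
\item $(1,0,\dots,0,-1)$.
\end{enumerate}
These are the shapes found by \citet{HHS}, but a rule may now change its shape, and the numbers $a$ and $b$, at every length. We show that the status of CCAV is determined by the set of lengths at which the vector is not easy. If this set is finite, CCAV is in P. If it meets every interval $[x,x^c]$, for some fixed $c$ and all large $x$, then CCAV is NP-complete. Otherwise CCAV is neither, assuming that SAT needs time $2^{n^\varepsilon}$ at all large lengths. The first two statements are unconditional, and they contain the dichotomy for pure rules.

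For CCDV one might expect the mirror image of this theorem, but that is false unless $\mathrm{P}=\mathrm{NP}$. For the rule
\[
(2^{m^3},0,\dots,0,-2^{m^3}-1),
\]
CCDV is in P, although CCAV is NP-complete both for this rule and for its mirror image. We show that vectors $(a,0,\dots,0,-b)$ with $b$ barely larger than $a$ are the only source of such behavior, and we obtain an exact criterion for the NP-completeness of CCDV. For some rules built from these vectors we show that CCDV is not NP-hard but do not decide whether it is in P. We do not treat bribery.

The main technical issue is that the coefficients are no longer constants, and their ratios can be exponentially large or exponentially close to $1$. The algorithm of \citet{HHS} for $(a,b,0,\dots,0)$ has $b/(a-b)$ in the exponent of its running time. One of their reductions writes $1$ as an integer combination of the coefficients, which can take exponentially many votes. For CCAV, we replace the algorithm and rework their reductions so that they are polynomial in the bit length of the vector. For CCDV, where the votes that set up the scores can themselves be deleted, we need further constructions.

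Section~\ref{s:prelim} fixes notation. Section~\ref{s:ccav} proves the trichotomy for CCAV, and Section~\ref{s:assumptions} examines its assumptions. Section~\ref{s:ccdv} treats CCDV, with the hardness constructions for that problem given in the appendix.

\section{Preliminaries}\label{s:prelim}

A \emph{scoring vector} is a nonincreasing vector $\alpha\in\mathbb{Q}^m$, written in binary. We put $\Delta=\alpha_1-\alpha_m$. A vote is a linear order of the $m$ candidates, and votes are listed one by one. The preferred candidate is always called $p$. The \emph{lead} of a candidate $c$, written $\lead(c)$, is the score of $c$ minus the score of $p$. Thus $p$ is a winner if and only if no lead is positive. Two vectors are \emph{equivalent} if one is obtained from the other by multiplying by a positive number and adding a constant. Equivalent vectors have the same winners.

\begin{definition}
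An instance of \emph{CCAV} consists of multisets $R$ and $U$ of registered and unregistered votes, a candidate $p$, and a budget $k$. It asks whether adding at most $k$ votes of $U$ to $R$ can make $p$ a winner. An instance of \emph{CCDV} consists of a multiset $V$ of votes, $p$, and $k$. It asks whether deleting at most $k$ votes from $V$ can make $p$ a winner.
\end{definition}

A \emph{generator} $f$ assigns to each $m$ a scoring vector $f(m)$ of length $m$. It is \emph{FP-uniform} if $f(m)$ is computable in time polynomial in $m$. It is \emph{pure} if each $f(m)$ is obtained from $f(m+1)$ by deleting one entry. In $f$-CCAV and $f$-CCDV, elections with $m$ candidates are evaluated with $f(m)$. For FP-uniform $f$, both problems are in NP.

\begin{definition}
A scoring vector is \emph{easy} if it is constant or is equivalent to one of
\[
(1,1,1,0,\dots,0),\quad (0,\dots,0,-1),\quad (0,\dots,0,-1,-1),\quad (1,0,\dots,0,-1),
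\]
or to $(a,b,0,\dots,0)$ for some $a\ge b\ge 0$. Otherwise it is \emph{hard}. We write $H(f)=\{m\mid f(m)\text{ is hard}\}$. A set $H\subseteq\mathbb{N}$ is \emph{(polynomially) dense} if there is a constant $c$ such that $H\cap[x,x^c]\ne\emptyset$ for all sufficiently large $x$.
\end{definition}

A rule may be hard only at a thin set of lengths. Our negative results therefore need SAT to be hard at all large lengths, and not just infinitely often. We use two assumptions.
\begin{description}
\item[(A1)] There is no infinite set $T\subseteq\mathbb{N}$, with $n\in T$ decidable in time polynomial in $n$, for which $\mathrm{SAT}_T=\{(\varphi,0^n)\mid n\in T,\ |\varphi|\le n,\ \varphi\in\mathrm{SAT}\}$ is in P.
\item[(A2)] There is an $\varepsilon>0$ such that every deterministic algorithm for SAT has, for all sufficiently large $n$, worst-case running time at least $2^{n^\varepsilon}$ on formulas of length at most $n$.
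\end{description}
Assumption (A2) implies (A1), since an algorithm for $\mathrm{SAT}_T$ decides SAT by using the least $n\ge|\varphi|$ in $T$. Assumption (A1) implies $\mathrm{P}\ne\mathrm{NP}$. The exponent in (A2) may be arbitrarily small; we do not assume the Exponential Time Hypothesis.

We also use the theorem of \citet{Kan} that feasibility of an integer linear program with $d$ variables can be decided in time $d^{O(d)}$ times a polynomial in its length.

\section{A Trichotomy for Adding Voters}\label{s:ccav}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $f$ be any FP-uniform generator.
\begin{enumerate}
\item If $H(f)$ is finite, then $f$-CCAV is in P.
\item If $H(f)$ is dense, then $f$-CCAV is NP-complete.
\item Otherwise, $f$-CCAV is not in P if (A1) holds, and is not NP-hard, even under Turing reductions, if (A2) holds.
\end{enumerate}
\end{theorem}

Deleting an entry of an easy vector leaves an easy vector. So for pure $f$ the set $H(f)$ is empty or cofinite, and parts 1 and 2 give the dichotomy of \citet{HHS}. Of the two non-pure examples in the introduction, $(m-1,m-2,0,\dots,0)$ falls under part~1 and $(m,1,\dots,1,0)$ under part~2. A rule that is Borda at the lengths $2^{2^i}$ and plurality elsewhere falls under part~2. With the lengths $2^{i!}$ instead, it falls under part~3.

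We give the algorithms in Section~\ref{s:algorithms} and the reductions in Section~\ref{s:hardness}, in both cases with the scoring vector as part of the input. Section~\ref{s:proof} combines them.

\subsection{Algorithmic Results}\label{s:algorithms}

\begin{theorem}\label{t:easy}
A single polynomial-time algorithm decides CCAV for all easy vectors, with the vector given as part of the input.
\end{theorem}

\begin{proof}
The shape of the vector can be recognized in polynomial time. CCAV is in P for $3$-approval, $1$-veto, and $2$-veto \citep{Lin}, and for $(1,0,\dots,0,-1)$ \citep{HHS}. It remains to treat $(a,b,0,\dots,0)$.

A vote that does not rank $p$ first or second never helps, so we discard such votes. We try all pairs $(i,j)$ with $i+j\le\min(k,|U|)$, where $i$ and $j$ are the numbers of added votes that rank $p$ first and second. For $c\ne p$, let $F_c$ be the set of pairs $(x,y)$ of nonnegative integers such that $U$ has at least $x$ votes beginning with $p>c$, has at least $y$ votes beginning with $c>p$, and
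\[
\lead(c)+xb+ya\le ia+jb,
\]
where the lead is taken in $R$. A solution of type $(i,j)$ exists if and only if we can pick one pair from each $F_c$ so that the pairs sum to $(i,j)$. We decide this by going through the candidates and keeping the set of reachable partial sums, which has at most $(|U|+1)^2$ members.
\end{proof}

The next bound will be used when there are far fewer candidates than votes.

\begin{lemma}\label{l:few}
For arbitrary scoring vectors, CCAV and CCDV instances with $m$ candidates and total length $L$, including the vector, can be decided in time $L^{O(m^2)}$.
\end{lemma}

\begin{proof}
For a multiset of votes, record how often each candidate appears in each position. This matrix determines the number of votes and all scores. At most $(L+1)^{m^2}$ matrices arise from submultisets of $U$ (or of $V$). We compute all of them by processing the votes one at a time, and then test each.
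\end{proof}

\subsection{Hardness Results}\label{s:hardness}

An instance of 3DM consists of disjoint sets $X,Y,Z$ of $q$ \emph{elements} each and a set $M\subseteq X\times Y\times Z$ of \emph{triples}. It asks for a \emph{matching}, by which we mean $q$ triples that together contain every element. The problem remains NP-complete when no element is in more than three triples \citep{GJ}. We assume this, and also that $q\ge3$ and that every element is in some triple. Thus $q\le|M|\le3q$. This section proves the following.

\begin{theorem}\label{t:hard}
Given a 3DM instance and a hard vector $\alpha$ of length $m\ge7q+10$, one can construct in polynomial time an equivalent CCAV instance for $\alpha$.
\end{theorem}

\subsubsection{Setting Up Scores and Gadgets}

A \emph{combination} is an integer linear combination of the gaps $\alpha_j-\alpha_{j+1}$, with multipliers given in unary. Some candidates other than $p$ will be designated as \emph{dummies}. The first lemma is a version of lemmas of \citet{BD} and \citet{HHS}. We include the proof because we will modify it for CCDV.

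\begin{lemma}\label{l:scores}
Suppose there is at least one dummy. Given $\alpha$, a number $K$ in unary, and a combination $\lambda(c)$ for each non-dummy $c\ne p$, one can construct in polynomial time votes in which each such $c$ has lead $\lambda(c)$ and each dummy has lead at most $-K\Delta$.
\end{lemma}

\begin{proof}
A \emph{block} is a nonempty multiset of votes that gives all candidates the same score, such as the $m$ cyclic shifts of one vote. Fix a dummy $d$ and let $c\notin\{p,d\}$. Take a block with a vote in which $c$ and $d$ occupy positions $j$ and $j+1$, in either order, and swap them in that vote. Adding the resulting votes changes $\lead(c)$ by $\pm(\alpha_j-\alpha_{j+1})$, with the sign of our choice. It changes $\lead(d)$ by the opposite amount, and changes no other lead. By repeating this we give each non-dummy its required lead, and each dummy other than $d$ the lead $-K\Delta$.

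Now $\lead(d)$ is at most a polynomial multiple of $\Delta$. Take a block for the other candidates on the first $m-1$ positions, and append $d$ to each vote. This lowers $\lead(d)$ by at least $\Delta$ and changes no other lead. Polynomially many copies finish the construction.
\end{proof}

In every CCAV reduction we take $K$ to be the budget, so that dummies can be ignored. All candidates that we do not name are dummies.

Our first gadget is the one behind the ``partial reductions'' of \citet{HHS}. A \emph{layout} consists of $3q+4$ distinct positions: one for $p$, a \emph{home} for each element, and a \emph{slot} for each of $X$, $Y$, and $Z$. We require the coefficient of each slot to be either larger than all home coefficients or smaller than all of them. For $S\in M$, the vote $v_S$ puts $p$ in its position, the three elements of $S$ in their slots, and all other elements in their homes. Let $\pi$ be the coefficient of the position of $p$, and let $h_e$ and $g_e$ be the coefficients of the home and the slot of an element $e$. Define the combination
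\begin{equation}\label{e:lambda}
\lambda(e)=q\pi-(q-1)h_e-g_e .
\end{equation}

\begin{lemma}\label{l:layout}
Let $C\subseteq M$ with $|C|=q$. Let $\delta(e)$ be $\lambda(e)$ plus the lead of $e$ in the votes $v_S$, $S\in C$. If $C$ is a matching, then $\delta(e)=0$ for all $e$. Otherwise $\delta$ takes both a positive and a negative value.
\end{lemma}

\begin{proof}
If $e$ lies in $n_e$ triples of $C$, then $\delta(e)=(n_e-1)(g_e-h_e)$. The second factor is nonzero and has constant sign on each of $X$, $Y$, and $Z$. If $C$ is not a matching, one of these sets has an element with $n_e=0$ and an element with $n_e\ge2$.
\end{proof}

The second gadget uses only two positions, with weights $u>w>0$. Its candidates are the triples and the \emph{pickers}. The pickers are the elements of $X\cup Y$ together with $\deg(z)-1$ copies of each $z\in Z$, where $\deg(z)$ is the number of triples containing $z$. So there are $\kappa=|M|+q$ pickers. For each triple $S=(x,y,z)$ we create the \emph{items}
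\[
(x,S),\qquad (y,S),\qquad\text{and}\qquad (S,z')\ \text{ for each copy $z'$ of $z$}.
\]
An item \emph{supplies} $u$ to its first member and $w$ to its second. Each picker has \emph{demand} $w$, and each triple has demand $\min(u,2w)$. We denote the number of items by $I$, and note that $I\ge\kappa$.

\begin{lemma}\label{l:cover}
$M$ has a matching if and only if some set of at most $\kappa$ items meets all demands. Every such set has exactly $\kappa$ items.
\end{lemma}

\begin{proof}
Given a matching, take $(x,S)$ and $(y,S)$ for each of its triples. For each $z$, pair the other $\deg(z)-1$ triples containing $z$ with the copies of $z$, and take those items. This meets all demands.

Conversely, each item contains exactly one picker. So if at most $\kappa$ items meet all demands, there are exactly $\kappa$ of them and each picker is in exactly one. Hence for each $z$, some triple $S_z=(x,y,z)$ is the first member of no chosen item. Its demand exceeds $w$, so both $(x,S_z)$ and $(y,S_z)$ are chosen. The $q$ triples $S_z$ are therefore disjoint.
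\end{proof}

\subsubsection{``Wide'' Vectors}\label{s:wide}

Call $\alpha$ \emph{wide} if $\alpha_4>\alpha_{m-3}$, and \emph{narrow} otherwise. For wide vectors the argument is essentially that of \citet{HHS}, who already noted that their partial reductions do not use purity.

\begin{proof}[Proof of Theorem~\ref{t:hard} for wide vectors]
Let $h=\lceil m/2\rceil$. If $\alpha_4>\alpha_h$, use the slots $2,3,4$ and the homes $h,\dots,h+3q-1$. Otherwise $\alpha_h>\alpha_{m-3}$, and we use the slots $m-3,m-2,m-1$ and the homes $h-3q+1,\dots,h$. In each vote $v_S$, put $p$ first and a further candidate $r$ last.

The votes $v_S$ are unregistered, and the budget is $q$. Using Lemma~\ref{l:scores}, give each element the lead~\eqref{e:lambda} and give $r$ the lead $q\Delta$. Then $p$ catches up with $r$ if and only if exactly $q$ votes are added. By Lemma~\ref{l:layout}, these votes make $p$ a winner if and only if they form a matching.
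\end{proof}

\subsubsection{``Narrow'' Vectors}

After subtracting $\alpha_4$, a narrow vector has the form
\begin{equation}\label{e:narrow}
(a_1,\dots,a_t,0,\dots,0,-b_s,\dots,-b_1),\qquad 0\le s,t\le3,
\end{equation}
with $a_1\ge\dots\ge a_t>0$ and $b_1\ge\dots\ge b_s>0$. Each $a_i$ and each $b_i$ is a combination. The reductions below are modeled on those of \citet{HHS} for fixed coefficients. What matters here is that all multipliers are bounded independently of the coefficients.

\begin{proof}[Proof of Theorem~\ref{t:hard} for narrow vectors]
The vector~\eqref{e:narrow} is easy if $s+t\le1$, if $s=0$ and $t=2$, if $s=0$, $t=3$, and $a_1=a_3$, or if it has exactly two nonzero entries and these have the same absolute value. Four cases remain. In each we describe the unregistered votes and obtain the stated leads from Lemma~\ref{l:scores}.

\emph{Case 1: $s\ge1$ and $s+t\ge3$.} Use a layout in which the slots have nonzero coefficients, the slot of $Z$ has a negative one, and $p$ and all homes have coefficient $0$. Take the votes $v_S$, the leads~\eqref{e:lambda}, and the budget $q$. Every $z\in Z$ has positive lead, and each vote lowers just one of these leads. So exactly $q$ votes must be added, and Lemma~\ref{l:layout} applies.

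\emph{Case 2: $t=0$, $s=2$, and $b_1>b_2$.} Let $u=b_1$ and $w=b_2$. Each item becomes a vote that gives $-u$ to its first member and $-w$ to its second. The leads are the demands, and the budget is $\kappa$. Lemma~\ref{l:cover} applies directly.

\emph{Case 3: $s=0$, $t=3$, and $a_1>a_3$.} Let $u=a_1$ and $w=a_3$. Each item $(c,c')$ becomes a vote $c>p>c'>\cdots$, and the budget is $k=I-\kappa$. A further candidate $r$ has lead $ka_2$, which forces exactly $k$ additions. A gadget candidate $c$ has lead $ka_2+\dem(c)-\sigma_c$, where $\sigma_c$ is its total supply from all items. After $k$ additions, the lead of $c$ is its demand minus its supply from the $\kappa$ items that were \emph{not} added. Again Lemma~\ref{l:cover} applies.

\emph{Case 4: $\alpha=(a,0,\dots,0,-b)$ with $a\ne b$.} The elements and triples are candidates, and the budget is $3q$. Write $c\to c'$ for a vote with $c$ first and $c'$ last. For each $S=(x,y,z)$ we use the following votes and leads.
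\[
\begin{array}{c|c|ccc}
 &\text{votes}&\lead(x),\ \lead(y)&\lead(z)&\lead(S)\\ \hline
a>b& x\to S,\ \ y\to S,\ \ S\to z&-a&b&\min(0,2b-a)\\
a<b& S\to x,\ \ S\to y,\ \ z\to S&b&-a&\min(0,b-2a)
\end{array}
\]
In both rows, adding the three votes of each triple of a matching leaves no positive lead. For the converse, consider any solution.

Let $a>b$, and let $C$ be the set of triples whose vote $S\to z$ is added. Then $C$ covers $Z$. For $S\in C$, both other votes of $S$ are added, since otherwise $S$ has lead at least $\min(a-b,b)>0$. No element of $X\cup Y$ can be first twice. So the triples of $C$ are disjoint on $X\cup Y$, and $C$ is a matching.

Let $a<b$, and let $C$ be the set of triples that are first in an added vote. Then $C$ covers $X\cup Y$. For $S\in C$ the vote $z\to S$ is added, since otherwise $S$ has lead at least $\min(a,b-a)>0$. No $z$ can be first twice. So the triples of $C$ are disjoint on $Z$, and $C$ is a matching.
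\end{proof}

\subsection{Proof of Trichotomy Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For part 1, use Theorem~\ref{t:easy} at the easy lengths and Lemma~\ref{l:few} at the finitely many others.

For part 2, given a 3DM instance, search for the least $m\ge7q+10$ in $H(f)$. By density, $m$ is polynomial in $q$. Now apply Theorem~\ref{t:hard} to $f(m)$.

For part 3, suppose first that $H(f)$ is infinite and $f$-CCAV is in P. Fix a reduction from SAT to 3DM, and an integer $c$ such that formulas of length at most $n$, for $n\ge2$, give instances with $7q+10\le n^c$. The set
\[
T=\{n\ge2\mid H(f)\cap[n^c,(n+1)^c)\ne\emptyset\}
\]
is infinite and is decidable in time polynomial in $n$. Theorem~\ref{t:hard} reduces $\mathrm{SAT}_T$ to $f$-CCAV. So (A1) fails.

Suppose next that $H(f)$ is not dense and that SAT Turing-reduces to $f$-CCAV in time $n^d$. Decide SAT by running this reduction, answering queries by Theorem~\ref{t:easy} if their vector is easy and by Lemma~\ref{l:few} if it is hard. Given $\varepsilon>0$, fix an integer $c>3/\varepsilon$. There are infinitely many integers $x$ with $H(f)\cap[x,x^{cd}]=\emptyset$. For such an $x$, let $n=x^c$. On formulas of length at most $n$, every query has at most $x^{cd}$ candidates. So every query with a hard vector has fewer than $x$ candidates. The total running time is thus $2^{O(x^2\log n)}$, which for large $x$ is below $2^{x^3}<2^{n^\varepsilon}$. So (A2) fails.
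\end{proof}

\section{The Role of the Assumptions}\label{s:assumptions}

We now ask how much of Theorem~\ref{t:main} survives with weaker assumptions. For $H\subseteq\mathbb{N}$, let $f_H(m)$ be $3$-veto if $m\in H$ and $m\ge7$, and plurality otherwise. Then $H(f_H)=\{m\in H\mid m\ge7\}$.

\subsection{The Third Case Occurs Unless P Equals NP}

\begin{theorem}
If $\mathrm{P}\ne\mathrm{NP}$, there is an FP-uniform generator with coefficients in $\{0,1\}$ whose CCAV problem is neither in P nor NP-hard under Turing reductions.
\end{theorem}

\begin{proof}
We use the delayed diagonalization of \citet{Lad}. A search process runs through stages $0,1,2,\dots$, and we put $m$ into $H$ if and only if the $m$th step of the process belongs to an even stage. Stage $2i$ searches for an instance on which the $i$th clocked polynomial-time machine fails to decide $f_H$-CCAV. Stage $2i+1$ searches for a formula on which the $i$th clocked polynomial-time oracle machine, with oracle $f_H$-CCAV, fails to decide SAT. Correct answers are found by brute force. Before solving an instance with $m$ candidates, the process waits until it has made $m$ steps, so that $f_H(m)$ is already defined.

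Simulating $m$ steps shows that $f_H$ is FP-uniform. If an even stage never ends, then $H$ is cofinite and $f_H$-CCAV is in P. If an odd stage never ends, then $H$ is finite and $f_H$-CCAV is NP-hard. By parts 1 and 2 of Theorem~\ref{t:main}, either event gives $\mathrm{P}=\mathrm{NP}$. So every stage ends.
\end{proof}

\subsection{Assumption (A1) Is Necessary}

\begin{theorem}
Assumption (A1) holds if and only if every FP-uniform $f$ with $f$-CCAV in P has finite $H(f)$.
\end{theorem}

\begin{proof}
The ``only if'' direction was shown in Section~\ref{s:proof}. Conversely, let $T$ witness the failure of (A1). A CCAV instance for $3$-veto with $m$ candidates and $N$ votes is an integer program with one bounded variable for each set of three vetoed candidates. It has at most $m^3$ variables, $O(m^3)$ constraints, and numbers of $O(\log N)$ bits. If $\log N\ge m^4$, Kannan's algorithm solves it in polynomial time. Otherwise the program has length polynomial in $m$, and the Cook--Levin theorem turns it into a formula of length at most $m^d$, for an absolute constant $d$. If $T$ meets $[m^d,(m+1)^d)$, this formula can be decided in polynomial time. Let $H$ be the set of these $m$. Then $H$ is infinite, $f_H$ is FP-uniform, and $f_H$-CCAV is in P.
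\end{proof}

We do not know whether (A2) can be weakened to (A1) in Theorem~\ref{t:main}.

\subsection{Uniformity Can Be Dropped Too}

If complexity is measured by circuits, the same classification covers every scoring rule.

\begin{theorem}
Let $f$ be any generator, computable or not. If $H(f)$ is finite, then $f$-CCAV is in $\mathrm{P/poly}$. If $H(f)$ is dense, then $f$-CCAV is NP-hard under many-one reductions computed by polynomial-size circuits. Both converses hold if, for some $\varepsilon>0$ and all large $n$, SAT on formulas of length at most $n$ needs circuits of size $2^{n^\varepsilon}$.
\end{theorem}

\begin{proof}
By \citet{FT}, for each $\alpha\in\mathbb{Q}^m$ and each $N$ there is an integer vector $\bar\alpha$, of bit length polynomial in $m$ and $\log N$, such that $\alpha\cdot y$ and $\bar\alpha\cdot y$ have the same sign for all integer vectors $y$ with $\|y\|_1\le N$. For $N=2L+4$, replacing $\alpha$ by $\bar\alpha$ preserves monotonicity, easiness, and the winners of all elections with at most $L$ votes. So on inputs of length $L$, the algorithms of Section~\ref{s:algorithms} can be run with the vectors $\overline{f(m)}$, $m\le L$, as advice.

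The instance built for Theorem~\ref{t:hard} depends on $\alpha$ only through $m$ and the outcomes of a constant number of comparisons. So the reduction can be run with a suitable hard length and these outcomes as advice. The arguments of Section~\ref{s:proof} now apply with circuit size in place of time.
\end{proof}

\section{Deleting Voters and the Failure of Duality}\label{s:ccdv}

The \emph{dual} of $\alpha$ is $\alpha^*=(-\alpha_m,\dots,-\alpha_1)$. \citet{HS} proved that CCDV for a pure rule has the same complexity as CCAV for the dual rule. Without purity, one more parameter is needed. Define
\[
\rho(\alpha)=\begin{cases}\lceil a/(b-a)\rceil&\text{if $m\ge3$ and $\alpha$ is equivalent to $(a,0,\dots,0,-b)$ with $b>a>0$,}\\ 1&\text{otherwise.}\end{cases}
\]
Roughly, $\rho(\alpha)$ is the number of votes needed before hardness can appear. Let
\[
H^*(f)=\{m\mid f(m)^*\text{ is hard}\},\qquad H^*_c(f)=\{m\in H^*(f)\mid\rho(f(m))\le m^c\}.
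\]

\begin{theorem}\label{t:ccdv}
Let $f$ be any FP-uniform generator.
\begin{enumerate}
\item If $\rho(f(m))\ge2^{m^3}$ for all but finitely many $m\in H^*(f)$, and in particular if $H^*(f)$ is finite, then $f$-CCDV is in P.
\item If $H^*_c(f)$ is dense for some $c$, then $f$-CCDV is NP-complete.
\item Assume (A2). If no $H^*_c(f)$ is dense, then $f$-CCDV is not NP-hard, even under Turing reductions.
\item Assume (A2). If for every $\delta>0$ there are infinitely many $m\in H^*(f)$ with $\rho(f(m))\le2^{m^\delta}$, then $f$-CCDV is not in P.
\end{enumerate}
\end{theorem}

Parts 2 and 3 characterize NP-completeness for all FP-uniform rules. The theorem is a full trichotomy whenever $\rho(f(m))\le2^{m^{o(1)}}$. Between the bounds of parts 1 and 4, membership in P is left open. For pure $f$, the set $H^*(f)$ is empty or cofinite. Moreover $\rho(f(m))$ is bounded, since all vectors of $f$ with exactly three distinct coefficients use the same three. So parts 1 and 2 contain the CCDV dichotomy of \citet{HS}.

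\subsection{Polynomial-Time Results}

\begin{theorem}\label{t:dveasy}
With $\alpha$ as part of the input, CCDV can be decided in polynomial time on the instances in which $\alpha^*$ is easy or there are fewer than $\rho(\alpha)$ votes.
\end{theorem}

\begin{proof}
If $\alpha^*$ is easy, we reduce to CCAV for $\alpha^*$, following \citet{HS}. Under $\alpha^*$, the reverse $\bar v$ of a vote $v$ gives each candidate the negative of what $v$ gives it under $\alpha$. For each $v\in V$, let $\bar v$ be unregistered, and register the other $m-1$ cyclic shifts of $\bar v$. The registered votes reproduce the leads in $V$, and adding $\bar v$ has the effect of deleting $v$. Now apply Theorem~\ref{t:easy}.

It remains to treat $\alpha=(a,0,\dots,0,-b)$ with $b>a$ and fewer than $\rho(\alpha)$ votes. Call a vote \emph{hostile} if it ranks $p$ last. Deleting a hostile vote lowers every other candidate's lead by at least $b$. Restoring a non-hostile vote raises each lead by at most $a$. So we may assume that a solution deletes as many hostile votes as the budget permits.

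If there are at least $k$ hostile votes, this fixes the final score of $p$. Each $c$ then needs a known minimum number of deletions among the hostile votes that rank $c$ first. We check that these votes exist and that the numbers sum to at most $k$.

Otherwise we delete all hostile votes and reduce the budget accordingly. Consider any submultiset of the remaining votes. If $p$ is first $x_p$ times, and $c$ is first $x$ times and last $y$ times, then
\[
\lead(c)=a(x-y-x_p)-(b-a)y .
\]
Since $y<\rho(\alpha)$, we have $0\le(b-a)y<a$. Hence $\lead(c)\le0$ if and only if $x-y-x_p\le0$. So the remaining instance has the same answer as under $(1,0,\dots,0,-1)$, whose dual is easy.
\end{proof}

\subsection{Hardness Results}

The next theorem shows that Theorem~\ref{t:dveasy} has found the only obstacle. Its proof is in the appendix.

\begin{theorem}\label{t:dvhard}
There is an integer $c_0$ with the following property. Given a formula of length at most $n$, where $n\ge2$, and a vector $\alpha$ of length $m\ge n^{c_0}$ with $\alpha^*$ hard, one can construct a CCDV instance for $\alpha$ that is positive if and only if the formula is satisfiable. The time is polynomial in $\rho(\alpha)$ and the bit length of $\alpha$.
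\end{theorem}

\subsection{Proof of Classification Theorem}

\begin{proof}[Proof of Theorem~\ref{t:ccdv}]
For part 1, Theorem~\ref{t:dveasy} and Lemma~\ref{l:few} leave only instances with a vector $(a,0,\dots,0,-b)$ and at least $2^{m^3}$ votes. Such an instance is an integer program with one variable for each pair of a first and a last candidate. Kannan's algorithm solves it in time $m^{O(m^2)}$ times a polynomial, which is polynomial in the input length.

Part 2 follows from Theorem~\ref{t:dvhard}, applied to the least $m\ge n^{c_0}$ in $H^*_c(f)$.

For part 3, suppose that SAT Turing-reduces to $f$-CCDV in time $n^d$. Given $\varepsilon>0$, fix an integer $c>3/\varepsilon$. There are infinitely many integers $x$ with $H^*_{cd}(f)\cap[x,x^{cd}]=\emptyset$. On formulas of length at most $n=x^c$, each query has at most $x^{cd}$ candidates and at most $x^{cd}$ votes. If it has $m\ge x$ candidates, then either $f(m)^*$ is easy or $\rho(f(m))>m^{cd}\ge x^{cd}$, so Theorem~\ref{t:dveasy} answers it. Lemma~\ref{l:few} answers the other queries in time $2^{O(x^2\log n)}$. As in Section~\ref{s:proof}, this contradicts (A2).

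For part 4, suppose that $f$-CCDV is in P. Given $\varepsilon>0$, fix a rational $\delta$ with $0<\delta<\varepsilon/c_0$. Let $G$ be the set of $m\in H^*(f)$ with $\rho(f(m))\le2^{\lceil m^\delta\rceil}$, which is infinite. Decide a formula $\varphi$ by applying Theorem~\ref{t:dvhard} to the least $m\ge\max(2,|\varphi|)^{c_0}$ in $G$. For each large $m\in G$ and $n=\lfloor m^{1/c_0}\rfloor$, this takes time $2^{O(m^\delta)}<2^{n^\varepsilon}$ on all formulas of length at most $n$. So (A2) fails.
\end{proof}

\appendix

\section{Omitted Proof from Section~\ref{s:ccdv}}

We prove Theorem~\ref{t:dvhard}. Section~\ref{a:wide} treats wide vectors. The other sections treat narrow vectors in the form~\eqref{e:narrow}. If such a vector has a hard dual, then one of the following holds:
\begin{itemize}
\item $t=0$, $s=3$, and $b_1>b_3$ (Section~\ref{a:veto});
\item $t=3$, or $t=2$ and $a_1>a_2$ (Section~\ref{a:approval});
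\item $t\in\{1,2\}$, all positive coefficients equal some $a$, $s\ge1$, and $b_s<a$ (Section~\ref{a:small});
\item $t\in\{1,2\}$, all positive coefficients equal some $a$, $s\ge1$, and $b_s\ge a$ (Section~\ref{a:large}).
\end{itemize}
We first transform the formula into an instance of 3DM or of a restricted form of SAT. In each construction, the number of candidates needed is bounded by a fixed polynomial in the size of that instance, and this determines $c_0$. Any further candidates are dummies.

\subsection{Wide Vectors}\label{a:wide}

Let $r$ be a candidate other than $p$ that is not a dummy. Call a vote \emph{safe} if the lead of $r$ in that single vote is less than $\Delta$.

\begin{lemma}\label{l:safe}
If $\alpha$ is wide, $m\ge8$, and $\lambda(r)=0$, then all votes in Lemma~\ref{l:scores} can be chosen safe.
\end{lemma}

\begin{proof}
The swaps in that proof then involve neither $p$ nor $r$. So it suffices to find blocks of safe votes on the first $m'$ positions, for $m'\in\{m-1,m\}$. For $m'=m$, some vote must have two prescribed candidates, other than $p$ and $r$, on the two sides of a prescribed nonzero gap.

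If $\alpha$ has at least three distinct coefficients, every gap is less than $\Delta$. Use the cyclic shifts of a vote with $r$ directly above $p$. There is room for this pair besides the prescribed one. In every shift, $r$ is either directly above $p$ or below $p$.

Otherwise we may assume that $\alpha$ has $j$ ones followed by zeros, where $4\le j\le m-4$. Let $B_1$ consist of $m'-2$ votes with $p$ and $r$ in the first two positions and the other candidates shifted cyclically. Define $B_0$ in the same way, with $p$ and $r$ in positions $m'-1$ and $m'$. Take $j$ copies of $B_1$ and $m'-j$ copies of $B_0$. Then $p$ and $r$ tie in every vote and each get $j(m'-2)$ points. Every other candidate gets $j(j-2)+(m'-j)j=j(m'-2)$ points. The prescribed candidates can be put in positions $j$ and $j+1$ of a vote of $B_1$.
\end{proof}

Take the votes $v_S$ of Section~\ref{s:wide}, but with $r$ first and $p$ last, and let $\lambda$ be given by~\eqref{e:lambda} for this layout. Add $|M|-q$ votes with $p$ first and $r$ last, so that $\lead(r)=q\Delta$. By Lemma~\ref{l:safe}, we can add safe votes that keep this lead, bring the lead of each element $e$ to $-\lambda(e)$, and bring the lead of each dummy to at most $-q\Delta$. The budget is $q$.

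All votes other than the $v_S$ are safe. So $p$ catches up with $r$ if and only if exactly $q$ of the votes $v_S$ are deleted. Each element $e$ then has lead $-\delta(e)$, in the notation of Lemma~\ref{l:layout}. Hence $p$ wins if and only if the deleted votes form a matching.

\subsection{No Positive Coefficient}\label{a:veto}

Here $t=0$, $s=3$, and $b_1>b_3$. We call the negative of a score a \emph{penalty}. Use the gadget of Lemma~\ref{l:cover} with $u=b_1$ and $w=b_3$, and two more candidates $r$ and $g$. Unassigned negative positions are filled with dummies. There are three kinds of votes.
\begin{itemize}
\item Each item becomes a vote with penalty $b_1$ for its first member, $b_2$ for $p$, and $b_3$ for its second member.
\item Two \emph{extra} votes give $p$ penalty $b_3$. If $b_1<2b_3$, a third extra vote gives $p$ penalty $b_1$. Every extra vote gives $g$ penalty $b_2$. Let $E$ be the total penalty of $p$ in the extra votes, and let $B=\kappa b_2+E$.
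\item \emph{Filler} votes penalize at most one non-dummy, and never $p$. They give each gadget candidate $c$ the penalty $B-\dem(c)$, in addition to its penalty from items. They bring the total penalties of $r$ and $g$ to exactly $B$, and that of each dummy to at least $B$.
\end{itemize}
The fillers exist because $\kappa\ge3$ and because each demand ($b_3$, or the smaller of $b_1$ and $2b_3$) is a sum of some of the terms of $E$. Each candidate needs at most $\kappa+3$ fillers. The budget is $I-\kappa$.

If $\kappa$ items meet all demands, delete the other items. Then $p$ has penalty $B$ and everyone else has penalty at least $B$.

Conversely, suppose a solution deletes $j$ extra votes. Then at least $\kappa+j$ items remain. Each extra vote gives $p$ a penalty below $2b_2$. So if $j\ge1$, the penalty of $p$ exceeds $B-jb_2$, while that of $g$ is at most $B-jb_2$. Hence $j=0$. Since $r$ has penalty at most $B$, exactly $\kappa$ items remain, and so no filler is deleted. The remaining items therefore meet all demands, and Lemma~\ref{l:cover} applies.

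\subsection{Three Positive Coefficients, or Two Different Ones}\label{a:approval}

From now on $t\ge1$, and we describe a vote by naming the candidates in some of its nonzero positions. Every other nonzero position goes to a new dummy, which gets $0$ points from all other votes. A \emph{solo vote} for $c$ names only $c$, in a positive position. Dummies never have more than $a_1$ points. In each intended solution $p$ keeps at least $a_1$ points, so dummies can be ignored.

Let $t=3$. Each triple $(x,y,z)$ becomes a vote $x>y>z>\cdots$. Solo votes give $p$ the score $P=3(a_1+a_2+a_3)$. Further solo votes bring the scores of the elements of $X$, $Y$, and $Z$ to $P+a_1$, $P+a_2$, and $P+a_3$, respectively. This is possible because no element is in more than three triples. The budget is $q$. Deleting a matching makes $p$ a winner. Conversely, all $3q$ elements must lose points, so the deleted votes are $q$ triples that cover them.

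Let $t=2$ and $a_1>a_2$. Use the gadget of Lemma~\ref{l:cover} with $u=a_1$ and $w=a_2$. Each item $(c,c')$ becomes a vote $c>c'>\cdots$. Solo votes give $p$ the score $P=3(u+w)$ and bring the score of each gadget candidate $c$ to $P+\dem(c)$. This is possible because $c$ is the first member of at most three items and the second member of at most three. The budget is $\kappa$. Deleting $\kappa$ items that meet all demands makes $p$ a winner.

Conversely, each of the $\kappa$ pickers must lose points, and no vote names two pickers. So every deleted vote names a picker, and the deleted items alone meet the demands of the triples. Replacing each deleted solo vote by an item containing the same picker gives $\kappa$ items that meet all demands.

\subsection{A Small Negative Coefficient}\label{a:small}

Here all positive coefficients equal $a$, and $b=b_s<a$. An \emph{arc} $c\to c'$ is a vote that names $c$ in the first position and $c'$ in a position worth $-b$. Solo votes use the first position. Put
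\[
J=3q+1,\qquad Q=3qJ+q+1 .
\]
We use two constructions, according to the size of $a/b$.

\paragraph{The case $a<Qb$.} Let $i=\lceil a/b\rceil$, so that $2\le i\le Q$. Apart from $p$ and the dummies, the candidates form three levels. Level $0$ consists of the elements and one copy $z'$ of each $z\in Z$. For each triple $S=(x,y,z)$, create candidates $S_1,S_2$ on level $1$, a candidate $S_3$ on level $2$, and the six arcs
\[
x\to S_1,\quad y\to S_1,\quad z\to S_2,\quad z'\to S_2,\quad S_1\to S_3,\quad S_2\to S_3 .
\]
For $j=0$ and then for $j=1$, raise the out-degree of each level-$j$ candidate to three, sending each added arc to a new candidate on level $j+1$. Give each level-$2$ candidate three solo votes. Raise the in-degree of each candidate on levels $1$ and $2$ to $i$ with arcs from dummies. Give $p$ two solo votes. The budget is $7q$.

Each level-$0$ candidate has lead $a$, and so must lose a first place. A candidate on level $1$ or $2$ has lead $a-ib\le0$. Since $a-(i-1)b>0$, it must lose a first place as soon as one of its incoming arcs is deleted. Any candidate that loses a first place has at most $2a$ points. So given a matching, deleting the six arcs and one solo vote of $S_3$ for each of its triples $S$ makes $p$ a winner.

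Conversely, consider a solution, and let $D_j$ count its deleted votes that have a level-$j$ candidate first. Call a candidate \emph{hit} if an arc into it from the previous level is deleted. Each candidate has at most two such arcs. So for $j\in\{0,1\}$, the number of hit candidates on level $j+1$ is at least $D_j/2$ and at most $D_{j+1}$. Since $D_0\ge4q$ and $D_0+D_1+D_2\le7q$, all these inequalities are tight. Thus each level-$0$ candidate loses exactly one arc, each hit candidate is hit twice, and on levels $1$ and $2$ only hit candidates lose a first place. The $q$ hit candidates on level $2$ therefore belong to $q$ triples whose six arcs are all deleted. These triples are disjoint.

\paragraph{The case $a\ge Qb$.} Apart from $p$ and the dummies, the candidates are the triples and $J$ copies of each element. Each copy of $e$ has three outgoing arcs. They go to triples containing $e$, with at least one to each such triple. A triple receives at most $9J\le Q$ of these arcs. Raise the in-degree of $p$ and of every triple to $Q$ with arcs from dummies, and give $p$ and every triple three solo votes. Now $p$ and the triples have $3a-Qb\ge2a$ points, and the copies have $3a$. The budget is $Q-1=3qJ+q$.

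Given a matching, delete for each copy one arc to its triple in the matching, and delete one solo vote of each triple in the matching. Every non-dummy affected by these deletions is left with at most $2a$ points, so $p$ wins.

Conversely, in any solution $p$ keeps an incoming arc and so has fewer than $3a$ points. Hence each of the $3qJ$ copies loses an arc, and at most $q$ deleted votes do not start at a copy. In particular, $p$ gains at most $qb$ points, and the set $C$ of triples that lose a solo vote has at most $q$ members. A triple outside $C$ can lose at most $q$ incoming arcs without beating $p$. The copies of an element $e$ lose at least $3q+1$ arcs, and these enter at most three triples. So some triple containing $e$ is in $C$. Thus $C$ is a matching.

\subsection{Only Large Negative Coefficients}\label{a:large}

Here all positive coefficients equal $a$, and $b_s\ge a$. We reduce from satisfiability of CNF formulas in which each literal occurs in at most two clauses. This is NP-complete: \citet{Tov} shows NP-completeness with at most three occurrences per variable, and variables occurring with only one sign can be eliminated. Let $\nu$ be the number of variables.

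In all three cases below, $p$ has one solo vote, and each clause is a candidate with two solo votes. Each literal \emph{owns} some votes. A clause has a negative position in one vote owned by each of its literals, and nowhere else. We will show that a solution must delete the votes owned by one literal of each variable, and must keep all other owned votes and the solo votes of $p$ and of the clauses. We will also see that each such choice of literals can be carried out within the budget so that only clauses can beat $p$. Call the chosen literals false. Since $b_s\ge a$, a clause then has at most $a$ points if and only if it contains a true literal. So the instance is positive if and only if the formula is satisfiable.

\paragraph{The case $t=2$.} For each variable $x$, create candidates $x_0,\dots,x_3$ and four votes, where vote $j$ has $x_j$ and $x_{(j+1)\bmod4}$ in the top two positions. The literal $x$ owns votes $0$ and $2$, and $\neg x$ owns votes $1$ and $3$. Each of these votes names at most one clause, in the last position. The budget is $2\nu$. Each $x_j$ has lead $a$, so the deleted votes must form a perfect matching of each $4$-cycle. This is the required choice, and it uses the whole budget.

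\paragraph{The case $t=1$ and $s\ge2$.} Each variable $x$ is a candidate. Each of its two literals owns one vote, which has $x$ first and the clauses containing that literal in the last two positions. The budget is $\nu$. Each variable has lead $a$, so exactly one of its two votes is deleted, and nothing else is.

\paragraph{The case $t=s=1$.} Since the dual is hard, $b=b_1>a$. Let $\rho=\rho(\alpha)$ and $\sigma=a-(\rho-1)(b-a)$. By the definition of $\rho$, we have $0<\sigma\le a$ and $a+\sigma\le b$. As before, $c\to c'$ denotes a vote with $c$ first and $c'$ last.

Each variable $x$ is a candidate. For each literal $\ell$ of $x$, create candidates $\ell$ and $\ell'$ and the following votes:
\begin{itemize}
\item one arc $x\to\ell$;
\item two votes owned by $\ell$, namely an arc from $\ell$ to each clause containing it, completed to two by solo votes for $\ell$;
\item $\rho$ arcs $\ell\to\ell'$, $\rho-1$ arcs $\ell'\to\ell$, and two solo votes for $\ell'$.
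\end{itemize}
The number of candidates does not depend on $\rho$. The budget is $3\nu$, and
\[
\lead(x)=a,\qquad\lead(\ell)=a+\sigma-b\le0,\qquad\lead(\ell')=\sigma-b<0 .
\]

For each variable $x$, a solution must delete some arc $x\to\ell$. This raises the lead of $\ell$ to $a+\sigma>a$, so two votes with $\ell$ first must be deleted as well. These deletions use the whole budget, so no vote with $\ell'$ first is deleted. Deleting an arc $\ell\to\ell'$ would therefore leave $\ell'$ with lead at least $\sigma>0$. Hence the two deleted votes are those owned by $\ell$. Conversely, deleting $x\to\ell$ and these two votes leaves $x$ with lead $0$ and $\ell$ with lead $\sigma-a\le0$. This is the required choice, and the proof of Theorem~\ref{t:dvhard} is complete. \qed

\begin{thebibliography}{99}

\bibitem[Bartholdi et~al.(1992)]{BTT}
J.~Bartholdi, III, C.~Tovey, and M.~Trick.
How hard is it to control an election?
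\emph{Mathematical and Computer Modelling}, 16(8--9):27--40, 1992.

\bibitem[Baumeister and Rothe(2012)]{BR}
D.~Baumeister and J.~Rothe.
Taking the final step to a full dichotomy of the possible winner problem in pure scoring rules.
\emph{Information Processing Letters}, 112(5):186--190, 2012.

\bibitem[Betzler and Dorn(2010)]{BD}
N.~Betzler and B.~Dorn.
Towards a dichotomy for the possible winner problem in elections based on scoring rules.
\emph{Journal of Computer and System Sciences}, 76(8):812--836, 2010.

\bibitem[Faliszewski et~al.(2015)]{FHH}
P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra.
Weighted electoral control.
\emph{Journal of Artificial Intelligence Research}, 52:507--542, 2015.

\bibitem[Frank and Tardos(1987)]{FT}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

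\bibitem[Garey and Johnson(1979)]{GJ}
M.~Garey and D.~Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem[Hemaspaandra and Hemaspaandra(2007)]{HH}
E.~Hemaspaandra and L.~Hemaspaandra.
Dichotomy for voting systems.
\emph{Journal of Computer and System Sciences}, 73(1):73--83, 2007.

\bibitem[Hemaspaandra et~al.(2014)]{HHS}
E.~Hemaspaandra, L.~Hemaspaandra, and H.~Schnoor.
A control dichotomy for pure scoring rules.
In \emph{Proceedings of AAAI 2014}. Full version: arXiv:1404.4560.

\bibitem[Hemaspaandra and Schnoor(2016)]{HS}
E.~Hemaspaandra and H.~Schnoor.
Dichotomy for pure scoring rules under manipulative electoral actions.
In \emph{Proceedings of ECAI 2016}, pages 1071--1079. Full version: Complexity dichotomies for unweighted scoring rules, arXiv:1604.05264.

\bibitem[Kannan(1987)]{Kan}
R.~Kannan.
Minkowski's convex body theorem and integer programming.
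\emph{Mathematics of Operations Research}, 12(3):415--440, 1987.

\bibitem[Ladner(1975)]{Lad}
R.~Ladner.
On the structure of polynomial time reducibility.
\emph{Journal of the ACM}, 22(1):155--171, 1975.

\bibitem[Lin(2012)]{Lin}
A.~Lin.
\emph{Solving Hard Problems in Election Systems}.
PhD thesis, Rochester Institute of Technology, 2012.

\bibitem[Tovey(1984)]{Tov}
C.~Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Applied Mathematics}, 8(1):85--89, 1984.

\end{thebibliography}

\end{document}
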